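\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CQ}{{\mathcal Q}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bethe--Sommerfeld Conjecture for Systems]{Bethe--Sommerfeld Conjecture for \\ Dirac, Pauli, and Isorefractive Maxwell Operators}
\author{Claude}
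\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirac operator with smooth periodic electric and magnetic potentials has finitely many spectral gaps in every dimension $d\ge2$, and in particular in dimension three. This follows from a theorem on periodic systems whose principal symbol may have multiple eigenvalues and nonconvex energy surfaces. The theorem also applies to the Pauli operator and to three-dimensional photonic crystals with constant refractive index and variable impedance. Its main hypothesis is that the subprincipal symbol is scalar on each eigenspace of the principal symbol. An example shows that this hypothesis cannot be dropped.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a smooth periodic function on $\R^d$, $d\ge2$. According to the Bethe--Sommerfeld conjecture, the spectrum of $-\Delta+V$ contains a half-line, and hence has finitely many gaps. After much work in low dimensions \cite{DT,HM,Kar,Skr}, Parnovski proved this for all $d\ge 2$ \cite{Par}; see also \cite{Vel}. Parnovski and Sobolev extended the result to perturbations of $(-\Delta)^l$ of any lower order, magnetic potentials included \cite{PS}, and Ivrii gave a semiclassical version \cite{Ivr}. All of these theorems concern scalar operators.

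Electrons have spin and light has polarization, so the waves in an actual crystal obey systems of equations. For the Dirac, Pauli, and Maxwell systems in $\R^3$, every eigenvalue of the principal symbol is double. A periodic perturbation couples the two components, and it need not separate them. For instance, if the Dirac operator has an even electric potential and no magnetic potential, then \emph{every} Floquet eigenvalue is degenerate by Kramers' theorem.

The work closest to ours is that of Lagac\'e, Morozov, Parnovski, Pfirsch, and Shterenberg \cite{LMPPS}. They use a gauge transform to uncouple a system into scalar operators, and in this way they prove the conjecture for a class of systems that includes the two-dimensional Dirac operator. In that example the principal symbol has simple eigenvalues. As far as we know, the three-dimensional Dirac operator has remained open. For Maxwell's equations, Vorobets proved the conjecture for separable two-dimensional crystals \cite{Vor}, while Ammari, Gao, and Qiu recently constructed a planar medium whose TE modes have infinitely many gaps \cite{AGQ}.

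In this paper we prove the conjecture for the Dirac and Pauli operators in all dimensions $d\ge2$, and for the three-dimensional Maxwell operator when the refractive index is constant. We use the perturb-and-count argument introduced by Han and Jitomirskaya \cite{HJ} and developed by Fillman and Han \cite{FH} for Laplacians on lattices. If $E$ lies in a gap, then the number of Floquet eigenvalues below $E$ does not depend on the Floquet parameter. One contradicts this by finding a parameter and a direction along which the eigenvalues near $E$ move up and down in unequal numbers. No eigenvalue has to be simple, so we never have to uncouple the spin components. On the square lattice with next-nearest neighbor interactions, \cite{FH} finds a direction in which about two thirds of a degenerate family move the same way. We will find one in which all of them do.

Three difficulties arise in carrying this argument from lattices to systems.
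\begin{itemize}
\item The Floquet eigenvalues are not explicit, and the perturbation is much larger than their spacing. As in \cite{PS}, we first simplify the operator by a gauge transform. The first generator is large, and commutators of matrix symbols do not gain an order, so the usual expansion breaks down. We take that generator to be a multiple of the identity matrix, which is possible because the energy surfaces are disjoint. The later generators are matrices, but they are small.
\item The eigenvalues into which a multiplet splits are only Lipschitz, so the second-order expansions of \cite{FH,HJ} are not available. We choose the Floquet parameter so that first-order information suffices. The choice is made by comparing volumes, as in \cite{Par,PS,Vel}.
\item Resonances bind many plane waves into large blocks. We show that every block is monotone in some direction. For this we use Nekhoroshev's steepness \cite{Nek} in place of convexity, and in dimensions two and three we need no geometric assumption at all.
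\end{itemize}

\subsection{Main Results}

Let $d\ge2$, let $\Gamma\subset\R^d$ be a lattice of full rank, and write $D=-i\nabla$. We consider a formally self-adjoint operator of order $m\ge1$,
\[
H=\sum_{|\alpha|\le m}A_\alpha(x)D^\alpha\qquad\text{on } L^2(\R^d;\C^n),
\]
whose coefficients are smooth $\Gamma$-periodic matrices that are \emph{constant for $|\alpha|=m$}. Its principal and subprincipal symbols are the Hermitian matrices
\[
h(\xi)=\sum_{|\alpha|=m}A_\alpha\xi^\alpha,\qquad h_1(x,\xi)=\sum_{|\alpha|=m-1}A_\alpha(x)\xi^\alpha .
\]
Our first hypothesis is the following.
\begin{itemize}
\item[(H1)] The eigenvalues of $h(\xi)$ have constant multiplicities on $\R^d\setminus\{0\}$, and at least one is positive. None of them vanishes there, except that for $m=1$ one may vanish identically.
\end{itemize}
Then $H$ is self-adjoint on the domain of $h(D)$. Let $\lambda_1<\dots<\lambda_r$ be the positive eigenvalues of $h$, and let $\pi_1,\dots,\pi_r$ be their eigenprojections. These are real-analytic and semialgebraic on $\R^d\setminus\{0\}$. We assume that for $1\le j\le r$:
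\begin{itemize}
\item[(H2)] $\pi_j(\xi)h_1(x,\xi)\pi_j(\xi)=\kappa_j(x,\xi)\pi_j(\xi)$ for a scalar function $\kappa_j$.
\item[(H3)] If $2\le s\le d-2$, the restriction of $\lambda_j$ to any affine subspace of dimension $s$ has only isolated critical points in $\R^d\setminus\{0\}$.
\end{itemize}

\begin{theorem}[Bethe--Sommerfeld for systems]\label{t:main}
If {\rm(H1)--(H3)} hold, then $[E_0,\infty)\subseteq\sigma(H)$ for some $E_0$. The number $E_0$ depends only on $h$, on $\Gamma$, and on a bound for finitely many derivatives of the coefficients.
\end{theorem}

Hypothesis (H2) is automatic if $\lambda_j$ is simple, and it places no restriction on terms of order at most $m-2$. Hypothesis (H3) is empty for $d\le3$. In any dimension it holds if $\{\lambda_j\le1\}$ is convex: a critical point is then a minimum, and the minimum is unique because a compact analytic hypersurface contains no segment.

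\subsection{The Dirac Operator}

Let $\alpha_0,\dots,\alpha_d$ be anticommuting Hermitian matrices with $\alpha_l^2=1$, and let $M\ge0$. Given smooth, real, $\Gamma$-periodic functions $a_1,\dots,a_d$, $S$, and $\Phi$, put
\[
\CD=\sum_{l=1}^d\alpha_l\big(D_l-a_l(x)\big)+\big(M+S(x)\big)\alpha_0+\Phi(x).
\]

\begin{theorem}[Bethe--Sommerfeld for the Dirac operator]\label{t:dirac}
For every $d\ge2$, the following hold.
\begin{enumerate}
\item[{\rm(1)}] $\sigma(\CD)$ contains $(-\infty,-E_0]\cup[E_0,\infty)$ for some $E_0$, and it has finitely many gaps.
\item[{\rm(2)}] There are $N$ and $c>0$ such that $\sigma(\CD)$ has at most one gap whenever $a_1,\dots,a_d$, $S$, and $\Phi$ have $C^N$ norms at most $c$.
\end{enumerate}
\end{theorem}

The bound in (2) is attained by the free operator with $M>0$.

\subsection{The Pauli Operator}

Let $a=(a_1,\dots,a_d)$ be as above, and let $V$ be a smooth $\Gamma$-periodic Hermitian matrix of any size. The Pauli operator is $(D-a)^2+V$ with $d=3$ and $V=\Phi-\sum_l\sigma_l(\curl a)_l$, where the $\sigma_l$ are the Pauli matrices.

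\begin{theorem}[Bethe--Sommerfeld for the Pauli operator]\label{t:pauli}
For every $d\ge2$ and all such $a$ and $V$, the spectrum of $(D-a)^2+V$ contains a half-line and has finitely many gaps.
\end{theorem}

It matters here that $a$ is scalar. The next example shows that (H2) cannot be removed from Theorem~\ref{t:main}. It is a Landau Hamiltonian in a periodic gauge, and we do not claim that it is new.

\begin{theorem}\label{t:example}
For every even $d$ there are smooth $\Z^d$-periodic Hermitian matrices $a_1,\dots,a_d$ such that the spectrum of $\sum_l(D_l-a_l)^2$ is an infinite subset of $2\pi\Z$.
\end{theorem}

\subsection{The Maxwell Operator}

Let $\varepsilon$ and $\mu$ be smooth, positive, $\Gamma$-periodic functions on $\R^3$. The Maxwell operator acts in $L^2(\varepsilon\,dx;\C^3)\oplus L^2(\mu\,dx;\C^3)$ by
\[
\CM(\mathbf E,\mathbf H)=\big(i\varepsilon^{-1}\curl\mathbf H,\,-i\mu^{-1}\curl\mathbf E\big).
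\]
The medium is \emph{isorefractive} if $\varepsilon\mu$ is constant. The impedance $\sqrt{\mu/\varepsilon}$ may then be any smooth positive periodic function of all three variables.

\begin{theorem}[Bethe--Sommerfeld for isorefractive crystals]\label{t:maxwell}
If $\varepsilon\mu$ is constant, then $\sigma(\CM)$ contains $(-\infty,-E_0]\cup[E_0,\infty)$ for some $E_0$.
\end{theorem}

\begin{remark}
We do not treat singular potentials, a variable refractive index, or Dirac operators with an anomalous magnetic moment, for which (H2) fails in general. We do not know whether (H3) is necessary when $d\ge4$.
\end{remark}

Section~\ref{sec:floquet} fixes notation. In Section~\ref{sec:count} we prove Theorem~\ref{t:main} from a block decomposition of the Floquet operators, which is established in Section~\ref{sec:blocks}. Theorems~\ref{t:dirac}--\ref{t:maxwell} are proved in Section~\ref{sec:models}.

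\section{Floquet Theory and Periodic Symbols}\label{sec:floquet}

Let $\Gamma^*=\{b\in\R^d:b\cdot\gamma\in2\pi\Z\text{ for all }\gamma\in\Gamma\}$. For $k\in\R^d$, the Floquet operator $H(k)$ acts in $\ell^2(\Gamma^*;\C^n)$, where the component at $g$ is the amplitude of the plane wave with frequency $k+g$. Its resolvent is norm continuous in $k$, and
\[
\sigma(H)=\bigcup_k\sigma(H(k));
\]
see \cite{Kuc}. Fix a fundamental parallelepiped $\CO$ of $\Gamma^*$ and a ball $\CK$ that contains its unit neighborhood.

We study the energy $E=\rho^m$, where $\rho$ is large, and write
\[
P=\rho^{1-m}(H-E)=P_0+B,\qquad P_0=\rho\big(h(D/\rho)-1\big).
\]
Constants $c$ and $C$ do not depend on $\rho$ or $k$, and $o(\cdot)$ refers to $\rho\to\infty$. The proof has finitely many steps, and each uses finitely many derivatives of the coefficients. This accounts for the last assertion of Theorem~\ref{t:main}.

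Each $\Sigma_j=\{\lambda_j=1\}$ is a compact, connected, analytic hypersurface that bounds a star-shaped domain. These surfaces are disjoint. Choose $0<c_0<1/8$ so that the shells $\Omega_j=\{|\lambda_j-1|\le4c_0\}$ are disjoint too, and put $\Sigma=\bigcup_j\Sigma_j$ and $\Omega=\bigcup_j\Omega_j$. Near $\Omega_j$ we drop the index and write
\[
\lambda=\lambda_j,\qquad\pi=\pi_j,\qquad\kappa=\kappa_j,\qquad v=\nabla\lambda,\qquad\nu=v/|v|.
\]
Euler's identity shows that $v\neq0$. From now on $\kappa_b(\zeta)$, $b\in\Gamma^*$, are the Fourier coefficients of $\kappa(\cdot,\zeta)$.

We use the Weyl quantization and identify operators with their symbols. Thus $X$ has the symbol $\sum_{b\in\Gamma^*}X_b(\zeta)e^{ib\cdot x}$ if its matrix element from frequency $\xi$ to frequency $\xi+b$ is $X_b(\zeta)$, where
\[
\zeta=\frac{\xi+b/2}{\rho}.\qquad\text{We also set}\qquad\zeta_\pm=\zeta\pm\frac b{2\rho}.
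\]
The operator is symmetric if $X_{-b}=X_b^*$. The symbol of $B$ is $h_1(x,\zeta)$ plus a polynomial in $\zeta$ of lower degree whose coefficients are $O(\rho^{-1})$ in $C^\infty$.

Fix $\delta=1/20$. We write $X\in S^p$ if for all multi-indices $\gamma$ and all $N$,
\begin{equation}\label{eq:symbol}
\|\partial_\zeta^\gamma X_b(\zeta)\|\le C_{\gamma,N}\,\rho^{p+\delta|\gamma|}\langle b\rangle^{-N}\langle\zeta\rangle^{-N}.
\end{equation}
We say that $X\in S^p$ \emph{on $\Omega$} if this holds for $\zeta\in\Omega$. By Schur's test, $X\in S^p$ implies $\|X(k)\|\le C\rho^p$. The composition of $X$ and $Y$ has Fourier coefficients
\[
\sum_{b'+b''=b}X_{b'}\Big(\zeta+\frac{b''}{2\rho}\Big)\,Y_{b''}\Big(\zeta-\frac{b'}{2\rho}\Big).
\]
The mean value theorem now gives the only rule of calculus that we need.

\begin{lemma}\label{lem:product}
Let $X\in S^p$ and $Y\in S^q$. Then the composition of $X$ and $Y$, in either order, lies in $S^{p+q}$, and it agrees with the pointwise product of the symbols modulo $S^{p+q-1+\delta}$. The same holds with $q=0$ if $Y=B$.
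\end{lemma}

\section{Counting Eigenvalues at High Energy}\label{sec:count}

Put
\[
\eta=\rho^{-2d-7},\qquad f_0(\xi)=\rho\big(\lambda(\xi/\rho)-1\big)+\kappa_0(\xi/\rho)\quad(\xi\in\rho\Omega).
\]
Theorem~\ref{t:main} rests on two statements. The first is proved in Section~\ref{sec:blocks}, and the second in Section~\ref{ssec:choice}.

\begin{prop}\label{prop:blocks}
For large $\rho$ there are disjoint sets $\CC\subset\Gamma^*\cap\rho\Omega$, called \emph{clusters}, whose union contains every $g\in\Gamma^*\cap\rho\Omega$ with $|\lambda(g/\rho)-1|\le c_0$, and which have the following properties. For each $k\in\CK$, the operator $P(k)$ is unitarily equivalent to
\[
P'(k)=P_\infty(k)\oplus\bigoplus_\CC P_\CC(k)
\]
plus a self-adjoint operator of norm less than $\eta$. Moreover:
\begin{enumerate}
\item[{\rm(1)}] $P_\infty(k)$ has no spectrum in $[-3,3]$.
\item[{\rm(2)}] $P_\CC(k)$ is a Hermitian matrix of size at most $n|\CC|$. Its ordered eigenvalues, which we call the \emph{branches} of $\CC$, are $C_1$-Lipschitz on $\CK$. If $\beta$ is a unit vector with $|\beta-\nu(g/\rho)|\le1/2$ for some $g\in\CC$, then they increase in the direction $\beta$ at rate at least $c_1>0$.
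\item[{\rm(3)}] There are functions $f_1\le f_2\le\cdots$ on each $\rho\Omega_j$ such that the branches of a one-point cluster $\{g\}$ are the $f_l(k+g)$. Each difference $f_l-f_0$ has size $O(\rho^{-2/5})$ and local Lipschitz constant $O(\rho^{-27/20})$.
\item[{\rm(4)}] Call a cluster \emph{resonant} if it has more than one point. For each fixed $C$, the resonant clusters together contain $o(\rho^{d-1})$ points with $|\lambda(g/\rho)-1|\le C/\rho$. Only $o(\rho^{d-1})$ of their branches meet $[-1,1]$.
\end{enumerate}
\end{prop}

Let $\Lambda=2+3C_1/c_1$. We say that a branch is \emph{active} at $k$ if its value there lies in $[-\Lambda\eta,\Lambda\eta]$.

\begin{lemma}\label{lem:choice}
For large $\rho$ there are $k_0\in\CO$ and a unit vector $\beta$ with the following properties. Some branch takes a value in $[-\eta,\eta]$ at $k_0$. Every branch that is active at $k_0$ increases in the direction $\beta$ at rate at least $c_1$.
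\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}

Let $\rho$ be large, and suppose that $\rho^m\notin\sigma(H)$. Then $0\notin\sigma(P(k))$ for every $k$. Take $k_0$ and $\beta$ from Lemma~\ref{lem:choice}, and put
\[
k_\pm=k_0\pm3c_1^{-1}\eta\beta.
\]
Since $H$ need not be bounded below, we count eigenvalues from a reference level. There are $O(\rho^d)$ branches, so some $y\in[-2,-1]$ has distance at least $c\rho^{-d}$ from $\sigma(P'(k_0))$. Its distance from $\sigma(P'(k))$ then exceeds $\eta$ on the whole segment $[k_-,k_+]$.

Let $N(k)$ be the number of eigenvalues of $P(k)$ in $(y,0)$, with multiplicity. Neither $y$ nor $0$ lies in $\sigma(P(k))$ on the segment, so
\begin{equation}\label{eq:constant}
N(k_-)=N(k_+).
\end{equation}
Let $\mathcal J_+$ be the set of branches whose value at $k_+$ lies in $(y,\eta]$, and let $\mathcal J_-$ be the set of those whose value at $k_-$ lies in $(y,-\eta)$. The error in Proposition~\ref{prop:blocks} moves eigenvalues by less than $\eta$, so
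\[
N(k_+)\le|\mathcal J_+|,\qquad N(k_-)\ge|\mathcal J_-|.
\]

\subsubsection*{Perturbation along $\beta$}
As $k$ moves from $k_-$ to $k_+$, no branch crosses $y$. There are two cases.
\begin{itemize}
\item A branch that is not active at $k_0$ stays outside $[-2\eta,2\eta]$, by the choice of $\Lambda$. It belongs to both of $\mathcal J_\pm$ or to neither.
\item A branch that is active at $k_0$ increases by at least $6\eta$. If it belongs to $\mathcal J_+$, then it belongs to $\mathcal J_-$.
\end{itemize}
Hence $\mathcal J_+\subseteq\mathcal J_-$. The branch whose value at $k_0$ lies in $[-\eta,\eta]$ is at most $-2\eta$ at $k_-$ and at least $2\eta$ at $k_+$, so the inclusion is strict. Thus $N(k_+)<N(k_-)$, which contradicts \eqref{eq:constant}. \qed

\subsection{Proof of Lemma~\ref{lem:choice}}\label{ssec:choice}

\subsubsection*{Choosing the directions}
The Gauss map $\nu:\Sigma\to\mathbb S^{d-1}$ is onto, and its critical values form a closed null set. So there is an open spherical cap $G$ such that $G$ and $-G$ consist of regular values. For $\beta\in G$, let $z_1(\beta),\dots,z_q(\beta)$ be the points of $\Sigma$ with normal $\beta$, and let $z'_1(\beta),\dots,z'_{q'}(\beta)$ be those with normal $-\beta$. Each of these maps is an analytic diffeomorphism from $G$ onto an open subset of $\Sigma$.

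None of the differences $z_1-z_l'$ is constant. Indeed, suppose that $z_1-z_l'\equiv w$. Then some $\Sigma_j$ and $\Sigma_{j'}+w$ share an open subset. Both are compact, connected, and analytic, so they coincide. They therefore bound the same domain and have the same outer normal at $z_1(\beta)$. This is absurd, since those normals are $\beta$ and $-\beta$.

After shrinking $G$, we may thus assume that these maps are defined on a neighborhood of $\overline G$, and that for each $l$ there is $\gamma_l\in\Gamma$ such that $\gamma_l\cdot(z_1-z_l')$ has no critical point in $\overline G$.

The zero set of $f_0$ is $\rho\Sigma^\rho$, where $\Sigma^\rho=\{\zeta\in\Omega:\lambda+\kappa_0/\rho=1\}$ converges smoothly to $\Sigma$. Let $z_l^\rho$ and $z_l'^\rho$ be the corresponding maps for $\Sigma^\rho$. They converge smoothly to $z_l$ and $z_l'$ near $\overline G$. Call $\beta\in G$ \emph{good} if
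\begin{equation}\label{eq:good}
\operatorname{dist}\big(\rho z_1^\rho(\beta)-\rho z_l'^\rho(\beta),\,\Gamma^*\big)>\rho^{-1/5}\qquad\text{for all }l.
\end{equation}
If \eqref{eq:good} fails for some $l$, then $\rho\,\gamma_l\cdot(z_1^\rho-z_l'^\rho)(\beta)\in2\pi\Z+O(\rho^{-1/5})$. By the choice of $\gamma_l$, this happens on a set of measure $O(\rho^{-1/5})$. So the good directions have measure at least $c$.

\subsubsection*{Choosing the frequencies}
Let $\CA$ be the set of all
\[
\xi=\rho z_1^\rho(\beta)+t\beta\qquad\text{with $\beta$ good, }\quad|t|\le\rho^{-1/3},\quad|f_1(\xi)|\le\eta.
\]
By Proposition~\ref{prop:blocks}(3), for each $\beta$ the Lipschitz function $f_1$ has a zero with $t=O(\rho^{-2/5})$. Hence $\CA$ has volume at least $c\eta\rho^{d-1}$.

Write $\xi=k+g$ with $k\in\CO$ and $g\in\Gamma^*$. If $\xi\in\CA$, then $|\lambda(g/\rho)-1|\le C/\rho$. On $\CK+g$, the function $f_1$ increases at rate at least $c$ in the direction $\nu(g/\rho)$, so $\CA\cap(\CO+g)$ has volume $O(\eta)$. Let $\CA'$ be the part of $\CA$ for which $\{g\}$ is a one-point cluster. Proposition~\ref{prop:blocks}(4) gives
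\begin{equation}\label{eq:volA}
\operatorname{vol}\CA'\ge c\eta\rho^{d-1}.
\end{equation}

\subsubsection*{Discarding Floquet parameters}
Let $X_1$ be the set of $k\in\CO$ at which a resonant cluster has an active branch. By Proposition~\ref{prop:blocks}(2), each branch is active on a set of volume $O(\eta)$. Part (4) then gives
\begin{equation}\label{eq:volX1}
\operatorname{vol}X_1=o(\eta\rho^{d-1}).
\end{equation}

Let $\nu_0=\nabla f_0/|\nabla f_0|$. Let $X_2$ be the set of $k\in\CO$ at which two one-point clusters $\{g\}$ and $\{g'\}$ have active branches and
\begin{equation}\label{eq:transversal}
|\nu_0(k+g)\pm\nu_0(k+g')|\ge\rho^{-13/10}\qquad\text{for both signs.}
\end{equation}
To estimate $X_2$, fix $g$, $g'$, and one branch of each, and cover $\CO$ by $O(\rho^d)$ balls of radius $1/\rho$. Suppose that \eqref{eq:transversal} holds at a point of one ball, and let $L$ be the plane spanned by the two normals at that point.

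On this ball $\nabla f_0$ varies by $O(\rho^{-2})$. By Proposition~\ref{prop:blocks}(3), the pair of branches is therefore an affine map into $\R^2$ plus a map with Lipschitz constant $O(\rho^{-27/20})=o(\rho^{-13/10})$. By \eqref{eq:transversal}, the linear part is bounded below on $L$ by $c\rho^{-13/10}$. So in each slice of the ball parallel to $L$, the set where both branches are active has diameter $O(\eta\rho^{13/10})$. Its volume in the ball is $O(\eta^2\rho^{13/5}\rho^{2-d})$. Summing over the balls and over the $O(\rho^{2d})$ pairs of branches, we get
\[
\operatorname{vol}X_2\le C\eta^2\rho^{2d+5}.
\]
The part of $\CA'$ with $k\in X_2$ thus has volume $O(\eta^2\rho^{3d+5})=o(\eta\rho^{d-1})$. Remove it, and call the rest $\CA''$. Then \eqref{eq:volA} holds for $\CA''$ as well.

\subsubsection*{Conclusion}
Let $\xi=k+g\in\CA''$, with direction $\beta$, so that $\nu_0(\xi)=\beta+O(\rho^{-4/3})$. Let $\{g'\}$ be any one-point cluster with an active branch at $k$, and put $\xi'=k+g'$. Then $\xi'$ lies within $O(\rho^{-2/5})$ of $\rho\Sigma^\rho$. Since $k\notin X_2$, we have $\nu_0(\xi')=\pm\beta+O(\rho^{-13/10})$. Hence, for some $l$,
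\[
\xi'=\rho z_l^\rho(\beta)+O(\rho^{-3/10})\qquad\text{or}\qquad\xi'=\rho z_l'^\rho(\beta)+O(\rho^{-3/10}).
\]
The second alternative contradicts \eqref{eq:good}, because $\xi-\xi'\in\Gamma^*$. The first shows that $\nu(g'/\rho)=\beta+o(1)$, and that there are at most $q$ possibilities for $g'$.

In particular, the map $\xi\mapsto k$ is at most $q$-to-one on $\CA''$, so its image has volume at least $c\eta\rho^{d-1}$. By \eqref{eq:volX1}, the image contains a point $k_0\notin X_1$. By Proposition~\ref{prop:blocks}(2), this point and its direction $\beta$ have the required properties. \qed

\section{The Block Decomposition}\label{sec:blocks}

Put $R=\rho^\epsilon$, where $\epsilon>0$ depends only on $h$ and is specified in \eqref{eq:exponents}. Choose a real function $\chi\in C_c^\infty(\operatorname{int}\Omega)$ that equals $1$ where $|\lambda-1|\le3c_0$. Choose a smooth, even, real function $\theta$ with $\theta(t)=0$ for $|t|\le1/4$ and $\theta(t)=1$ for $|t|\ge1/2$. Set
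\[
\theta_b(\zeta)=\chi(\zeta)\,\theta\big(\rho^\delta v(\zeta)\cdot b\big)\quad\text{if }|b|\le R,\qquad\theta_b=0\quad\text{if }|b|>R.
\]
Let $\widetilde\kappa$ be the scalar symbol with coefficients $(1-\theta_b)\kappa_b$. It lies in $S^0$ on $\Omega$.

We call a symmetric operator $W$ \emph{tame} if
\begin{equation}\label{eq:tame}
W-B\in S^{1/10},\qquad\pi W\pi-\widetilde\kappa\pi\in S^{-2/5}\text{ on }\Omega.
\end{equation}
Here and below, $\pi W\pi$ denotes the pointwise product of symbols. We call $W$ \emph{reduced} if, whenever $|b|\le R$ and $|\lambda(\zeta)-1|\le3c_0$,
\begin{equation}\label{eq:reduced}
\begin{aligned}
\big(1-\pi(\zeta_+)\big)W_b(\zeta)\pi(\zeta_-)&=0,\\
\pi(\zeta_+)W_b(\zeta)\pi(\zeta_-)&=0\qquad\text{if }|v(\zeta)\cdot b|\ge\tfrac12\rho^{-\delta}.
\end{aligned}
\end{equation}

The couplings that remain are recorded by a graph. Its vertices are the $g\in\Gamma^*\cap\rho\Omega$ with $|\lambda(g/\rho)-1|\le2c_0$. Two vertices $g$ and $g+b$ are joined if
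\[
0<|b|\le R,\qquad\big|v\big((g+b/2)/\rho\big)\cdot b\big|\le\rho^{-\delta}.
\]
A \emph{cluster} is a connected component that contains a vertex with $|\lambda(g/\rho)-1|\le c_0$. Note that the clusters do not depend on $k$.

We need three lemmas, which are proved after the proposition.

\begin{lemma}\label{lem:gauge}
For every $N$ there is a tame and reduced operator $W$ such that $P(k)$ is unitarily equivalent to $(P_0+W)(k)+O(\rho^{-N})$, uniformly in $k$.
\end{lemma}

\begin{lemma}\label{lem:chain}
The oscillations of $\lambda(g/\rho)$ and of $\nu(g/\rho)$ over a cluster are $o(1)$, uniformly in the cluster.
\end{lemma}

\begin{lemma}\label{lem:few}
For each fixed $C$, only $o(\rho^{d-1})$ vertices with $|\lambda(g/\rho)-1|\le C/\rho$ belong to an edge.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:blocks}}

Apply Lemma~\ref{lem:gauge} with $N=2d+8$. For $k\in\CK$ put
\[
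\CH_\CC(k)=\bigoplus_{g\in\CC}\ran\pi\big((k+g)/\rho\big)\subset\ell^2(\Gamma^*;\C^n),
\]
and let $\CH_\infty(k)$ be the orthogonal complement of all these spaces. Each of them is invariant under $P_0(k)$. Let $P_\CC(k)$ and $P_\infty(k)$ be the compressions of $(P_0+W)(k)$.

Let $g\in\CC$ and $|b|\le R$. By Lemma~\ref{lem:chain}, $|\lambda(g/\rho)-1|\le3c_0/2$, so $g+b$ is a vertex. If $g+b\notin\CC$, then it is not joined to $g$, and hence $|v(\zeta)\cdot b|\ge\rho^{-\delta}/2$ at $\zeta=(k+g+b/2)/\rho$. By \eqref{eq:reduced}, the matrix elements of $W$ that lead out of $\CH_\CC(k)$ therefore all have $|b|>R$. They are $O(\rho^{-N'}\langle b\rangle^{-N'})$ for every $N'$. By Schur's test, deleting them and their adjoints changes the operator by $o(\eta)$ in norm. This gives the decomposition.

On $\CH_\infty(k)$, all eigenvalues of $h((k+g)/\rho)$ that occur differ from $1$ by at least $c_0/2$. So (H1) and \eqref{eq:tame} give
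\[
\|P_0u\|\ge c\rho\,\|\langle D/\rho\rangle^{m-1}u\|,\qquad\|Wu\|\le C\rho^{1/10}\|\langle D/\rho\rangle^{m-1}u\|
\]
for $u\in\CH_\infty(k)$ in the domain. This proves (1).

In each $\ran\pi((k+g)/\rho)$, choose an orthonormal basis whose $k$-derivative is $O(1/\rho)$. In these bases,
\begin{equation}\label{eq:block}
P_\CC(k)=\operatorname{diag}_{g\in\CC}\Big(\rho\lambda\big((k+g)/\rho\big)-\rho\Big)+W_\CC(k),
\end{equation}
where each diagonal entry is repeated $\operatorname{rank}\pi$ times. The second condition in \eqref{eq:tame}, together with $\pi(\zeta_\pm)=\pi(\zeta)+O(|b|/\rho)$ for $|b|\le R$, gives $\|W_\CC(k)\|\le C$. The first gives $\|\nabla_kW_\CC(k)\|\le C\rho^{1/10+\delta-1}=o(1)$. Hence $\|\nabla_kP_\CC\|\le C_1$. If $\beta$ is as in (2), then Lemma~\ref{lem:chain} shows that $\beta\cdot\nu\ge3/4$ throughout the cluster, so
\[
\beta\cdot\nabla_kP_\CC(k)\ge c_1:=\tfrac12\min_\Omega|v|.
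\]
Now (2) follows from the min-max principle.

For $\xi\in\rho\Omega$, let $f_1(\xi)\le f_2(\xi)\le\cdots$ be the eigenvalues of the compression of $\rho(h-1)+W_0$ to $\ran\pi$, all evaluated at $\xi/\rho$. These give the branches of one-point clusters. Since $\theta_0=0$, the second condition in \eqref{eq:tame} says that this compression is $f_0(\xi)$ plus a matrix of size $O(\rho^{-2/5})$ whose $\xi$-derivative is $O(\rho^{-2/5+\delta-1})$. This proves (3).

The first assertion of (4) is Lemma~\ref{lem:few}. By \eqref{eq:block}, the $l$th branch of $\CC$ stays within $O(1)$ of the $l$th smallest of the numbers $\rho(\lambda(g/\rho)-1)$, $g\in\CC$, listed with multiplicity. So the second assertion follows from the first. \qed

\subsection{Proof of Lemma~\ref{lem:gauge}}

We conjugate finitely many times by operators $e^{i\Psi}$, where $\Psi$ is symmetric and has a compactly supported symbol with $\Psi_b=0$ for $|b|>R$. Such operators are periodic and unitary, and they preserve the domain of $P$. With $\operatorname{ad}X=i[\Psi,X]$, Taylor's formula gives
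\begin{equation}\label{eq:taylor}
\Big\|e^{i\Psi}Xe^{-i\Psi}-\sum_{l<L}\frac{\operatorname{ad}^lX}{l!}\Big\|\le\|\operatorname{ad}^LX\|.
\end{equation}
In each step, every commutator after the first will lower the order by a fixed amount. We take $L$ so large that the remainder is $O(\rho^{-N})$.

\subsubsection*{The scalar step}
Let $\Psi$ be the multiple of the identity matrix given by
\[
\Psi_b=\frac{\theta_b\kappa_b}{i\,v\cdot b}\quad(b\ne0),\qquad\Psi_0=0.
\]
The denominator has modulus at least $\rho^{-\delta}/4$ on the support of $\theta_b$, so $\Psi\in S^\delta$. Modulo $S^{\delta-1}$, the coefficients of $\operatorname{ad}P_0$ are
\[
-i\rho\big(h(\zeta_+)-h(\zeta_-)\big)\Psi_b\equiv-i\,(b\cdot\nabla h)\,\Psi_b .
\]
Thus $\operatorname{ad}P_0\in S^\delta$. Since $\pi(b\cdot\nabla h)\pi=(v\cdot b)\pi$, the compression of the right side to $\ran\pi$ is $-\theta_b\kappa_b\pi$.

Because $\Psi$ is scalar, Lemma~\ref{lem:product} shows that $\operatorname{ad}$ maps $S^p$ into $S^{p-1+2\delta}$, and that $\operatorname{ad}B\in S^{2\delta-1}$. So the sum in \eqref{eq:taylor}, for $X=P$, has the form $P_0+W$ with
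\[
W\equiv B+\operatorname{ad}P_0\pmod{S^{3\delta-1}}.
\]
By (H2), $W$ is tame.

\subsubsection*{The matrix steps}
Let $\CQ^p$ be the class of symmetric operators $Q$ such that
\[
Q\in S^{p+1/2},\qquad\pi Q\pi\in S^p\text{ on }\Omega.
\]
Adding an element of $\CQ^{-2/5}$ preserves tameness. For the operator $W$ just obtained, put
\[
Q_b=\chi\cdot\big(W_b-\widetilde\kappa_b\,\pi(\zeta_+)\pi(\zeta_-)\big)\quad\text{if }|b|\le R,\qquad Q_b=0\quad\text{if }|b|>R.
\]
Then $Q\in\CQ^{-2/5}$, and $W-Q$ is reduced.

Suppose now that $W$ is tame, that $W-Q$ is reduced, and that $Q\in\CQ^p$ with $p\le-2/5$. We show that one more conjugation replaces $p$ by $p-1/5$. After finitely many repetitions $Q$ is $O(\rho^{-N})$ and can be discarded, which proves the lemma.

Let $j$ and $j'$ run over \emph{all} distinct eigenvalues of $h$, positive or not. For $|b|\le R$ and $\zeta\in\operatorname{supp}\chi$, define $\tau_{j'j,b}=\chi$ if $j'\ne j$, define $\tau_{jj,b}=\theta_b$ if $\lambda_j(\zeta)=\lambda(\zeta)$, and define $\tau_{jj,b}=0$ otherwise. Put
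\[
T_b^{j'j}=\tau_{j'j,b}\,\pi_{j'}(\zeta_+)Q_b\,\pi_j(\zeta_-),\qquad
T_b=\sum_{j',j}T_b^{j'j},\qquad
\Psi_b=\sum_{j',j}\frac{T_b^{j'j}}{i\rho\big(\lambda_{j'}(\zeta_+)-\lambda_j(\zeta_-)\big)},
\]
omitting the terms in which $\tau_{j'j,b}=0$, and extend these by zero to all other $b$ and $\zeta$. Then $T$ and $\Psi$ are symmetric, $T\in\CQ^p$, the operator $Q-T$ is reduced, and
\[
\operatorname{ad}P_0=-T.
\]

For $j'\neq j$, the numerator lies in $S^{p+1/2}$ and the denominator has modulus at least $c\rho$. For $j'=j$, the numerator lies in $S^p$. The denominator is then $i\,v\cdot b+O(R^3/\rho^2)$, which has modulus at least $\rho^{-\delta}/5$ on the support of $\theta_b$. Therefore
\begin{equation}\label{eq:generator}
\Psi\equiv\psi\pmod{S^{p-1/2}},\qquad\text{where }\psi\in S^{p+\delta}\text{ is supported in $\Omega$ and }\psi=\pi\psi\pi.
\end{equation}

Let $X$ be $W$ or $T$. In both cases $X$ has order $1/10$ for the purposes of Lemma~\ref{lem:product}, and $\pi X\pi$ is a scalar multiple of $\pi$ modulo $S^{-2/5}$ on $\Omega$. Hence $[\Psi,X]\in S^{p+3/20}$. By \eqref{eq:generator}, it agrees with the pointwise commutator $\psi X-X\psi$ modulo $S^{p-2/5}$. Scalars commute with $\psi$, so
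\[
\pi(\psi X-X\psi)\pi=\psi(\pi X\pi)-(\pi X\pi)\psi\in S^{p+\delta-2/5}.
\]
This shows that $\operatorname{ad}X\in\CQ^{p-1/5}$. Also $\operatorname{ad}^2X\in S^{2p+1/5}\subseteq S^{p-1/5}$, and each further commutator lowers the order by at least $7/20$. By \eqref{eq:taylor},
\[
e^{i\Psi}(P_0+W)e^{-i\Psi}=P_0+(W-T+Q')+O(\rho^{-N}),\qquad Q'\in\CQ^{p-1/5}.
\]
The operator $W-T+Q'$ is tame, and $W-T=(W-Q)+(Q-T)$ is reduced. This completes the step. \qed

\subsection{Proofs of Lemmas~\ref{lem:chain} and \ref{lem:few}}

We first establish Nekhoroshev's steepness inequality \cite{Nek}. Its connection with isolated critical points is known \cite{Nie}, and in the semialgebraic case the proof is short. Write $\nabla_L\lambda$ for the projection of $v$ onto a linear subspace $L$, and fix a small $t_0>0$. We claim that there is $a\ge1$ such that
\begin{equation}\label{eq:steep}
\max_{0\le t'\le t}\ \min_{w\in L,\ |w|=t'}|\nabla_L\lambda(\zeta+w)|\ge c\,t^a
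\end{equation}
whenever $\zeta\in\Omega$, $0<t\le t_0$, and $1\le\dim L\le\max(1,d-2)$.

The left side is continuous and semialgebraic in $(\zeta,L,t)$. If it vanished for some $t>0$, then $\zeta$ would be a non-isolated critical point of $\lambda$ on $\zeta+L$. For $\dim L\ge2$ this is excluded by (H3). For $\dim L=1$ it is impossible because $\lambda_j$ is analytic away from $0$ and unbounded on every half-line. By compactness, the minimum of the left side over $(\zeta,L)$ is a continuous semialgebraic function on $[0,t_0]$ that is positive for $t>0$. {\L}ojasiewicz's inequality \cite[Section~2.6]{BCR} says that such a function is at least $ct^a$. This proves \eqref{eq:steep}.

We can now fix the exponents:
\begin{equation}\label{eq:exponents}
\delta_s=(4a)^{-s}\delta\quad(0\le s\le d),\qquad\epsilon=\frac{\delta_d}{10d}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We argue by induction on the rank of a resonance, as in \cite{Nek} and \cite{Bou}; see \cite{BL} for a related use of steepness in quantum dynamics.

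By a \emph{chain} we mean a walk in the graph, rescaled by $1/\rho$. Its steps are $b/\rho$ with $b\in\Gamma^*$ and $0<|b|\le R$, and $|v\cdot b|\le2\rho^{-\delta}$ at both ends of each step. Its \emph{rank} is the dimension of the span of its steps. We prove the following for $0\le s\le d-2$:
\begin{equation}\label{eq:claim}
\text{every chain of rank at most $s$ has diameter less than }\rho^{-\delta_s}.
\end{equation}
This is clear for $s=0$.

Let $1\le s\le d-1$, assume \eqref{eq:claim} for $s-1$, and consider a chain of diameter at least $\rho^{-\delta_{s-1}}$. Each of its points $\zeta$ lies on a subchain whose diameter is between $\rho^{-\delta_{s-1}}$ and $2\rho^{-\delta_{s-1}}$. That subchain has $s$ linearly independent steps $b_1/\rho,\dots,b_s/\rho$, and they satisfy $|v(\zeta)\cdot b_l|\le CR\rho^{-\delta_{s-1}}$. Since the $b_l$ are lattice vectors, $|b_1\wedge\dots\wedge b_s|\ge c$. Cramer's rule gives
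\begin{equation}\label{eq:nearcritical}
|\nabla_L\lambda(\zeta)|\le CR^s\rho^{-\delta_{s-1}}\le\rho^{-\delta_{s-1}/2},\qquad L=\operatorname{span}(b_1,\dots,b_s).
\end{equation}

Suppose that $s\le d-2$ and that a chain of rank $s$ has diameter at least $\rho^{-\delta_s}$. Then \eqref{eq:nearcritical} holds at all of its points, with $L$ equal to the span of all its steps. Let $\zeta_0$ be its first point, and let $t=\rho^{-\delta_s}/2$. The chain lies in $\zeta_0+L$, and it passes within $R/\rho$ of every sphere in that subspace with center $\zeta_0$ and radius at most $t$. So \eqref{eq:steep} gives
\[
c\rho^{-\delta_{s-1}/4}\le\rho^{-\delta_{s-1}/2}+CR/\rho,
\]
which is false for large $\rho$. This proves \eqref{eq:claim}.

Now take a chain that visits every point of a given cluster. If its diameter is less than $\rho^{-\delta_{d-2}}$, we are done. Otherwise we apply \eqref{eq:nearcritical} with $s=d-1$. It shows that at each point of the chain, $\nu$ lies within $C\rho^{-\delta_{d-2}/2}$ of a vector $\gamma/|\gamma|$ with $\gamma\in\Gamma$ and $0<|\gamma|\le CR^{d-1}$. Distinct unit vectors of this kind are at least $cR^{-2(d-1)}$ apart, and $\nu$ changes by $O(R/\rho)$ in one step. By \eqref{eq:exponents}, the same unit vector serves for the whole chain. Hence the oscillation of $\nu$ is $o(1)$.

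It also follows that every step satisfies $|b\cdot\gamma|\le CR^d\rho^{-\delta_{d-2}/2}=o(1)$. Since $b\cdot\gamma\in2\pi\Z$, we get $b\cdot\gamma=0$. So the chain lies in an affine hyperplane, and the gradient of $\lambda$ along that hyperplane is $o(1)$ at all of its points. Suppose that $\lambda$ oscillated by a fixed positive amount on such chains for a sequence $\rho\to\infty$. The steps tend to zero, so a subsequence would produce a limiting hyperplane on which $\lambda$ has a whole interval of critical values. This contradicts Sard's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $e$ be a unit vector and let $\tau>0$ be small. The sets $\{\zeta\in\Omega:|v(\zeta)\cdot e|\le\tau\}$ form a semialgebraic family, so each of them meets every line parallel to $e$ in a bounded number of intervals \cite[Section~9.3]{BCR}. By \eqref{eq:steep} with $L=\R e$, each interval has length at most $C\tau^{1/a}$. So the set has volume $O(\tau^{1/a})$. Since $v$ is homogeneous, the set
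\[
\Sigma(e,\tau)=\{\zeta\in\Sigma:|v(\zeta)\cdot e|\le\tau\}
\]
has area $O(\tau^{1/a})$.

Let $g$ be a vertex as in the lemma, joined to $g+b$. The unit ball about $g$ lies in a radial layer of bounded thickness over $\rho\,\Sigma(b/|b|,C\rho^{-\delta})$. These balls have bounded overlap, and there are $O(R^d)$ choices of $b$. The number of such $g$ is therefore $O(R^d\rho^{d-1-\delta/a})$, which is $o(\rho^{d-1})$ by \eqref{eq:exponents}.
\end{proof}

\section{Dirac, Pauli, and Maxwell Operators}\label{sec:models}

In all three models the only positive eigenvalue of $h$ is $|\xi|^m$, so (H1) and (H3) hold. It remains to check (H2). We write $\omega=\xi/|\xi|$.

\subsection{Proof of Theorem~\ref{t:dirac}}

Here $\pi=\frac12(1+\sum_{l\ge1}\omega_l\alpha_l)$. The anticommutation relations give $\pi\alpha_0\pi=0$ and $\pi\alpha_l\pi=\omega_l\pi$ for $l\ge1$. So (H2) holds with $\kappa=\Phi-a\cdot\omega$. The operator $-\CD$ has the same form as $\CD$, so Theorem~\ref{t:main} gives both half-lines. The operators $\CD(k)$ have compact resolvent, and hence $[-E_0,E_0]$ meets finitely many bands. This proves (1).

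For (2), Theorem~\ref{t:main} lets us fix one $E_0>M+1$ for all potentials in the unit ball of $C^N$. The eigenvalues of the free Floquet operator are $\pm(M^2+|k+g|^2)^{1/2}$, each repeated $n/2$ times. List them in nondecreasing order as $E_l(k)$, $l\in\Z$, so that $l\ge1$ corresponds to the plus sign. The first band is $[M,M+2c']$ for some $c'>0$.

Given $E>M$, choose $k$ on the sphere $|k|^2=E^2-M^2$ and on none of its translates by $\Gamma^*\setminus\{0\}$. This is possible since $d\ge2$. As $k$ moves radially, all $n/2$ eigenvalues at $E$ move the same way. So $E$ lies in the interior of a band. By compactness, $[M+c',E_0]$ is covered by the interiors of finitely many bands.

The eigenvalues of the perturbed operator can be listed in order, continuously in $k$, so that each differs from $E_l(k)$ by at most the norm of the perturbation. If that norm is small, then the bands with $l\ge1$ still cover $[M+c',\infty)$, and the lowest of them contains $M+c'$. Their union is therefore a half-line. The same holds for the bands with $l\le0$, so there is at most one gap. \qed

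\subsection{Proof of Theorem~\ref{t:pauli}}

The subprincipal symbol is $h_1=-2a(x)\cdot\xi$, which is scalar. So Theorem~\ref{t:main} applies. As before, only finitely many bands meet $(-\infty,E_0]$. \qed

\subsection{Proof of Theorem~\ref{t:maxwell}}

After multiplying $\CM$ by a constant, we may assume that $\varepsilon\mu=1$. Put $F=\frac12\nabla\log\varepsilon$. The unitary substitution $u=\sqrt\varepsilon\,\mathbf E$, $w=\sqrt\mu\,\mathbf H$ turns $\CM$ into the operator
\[
(u,w)\mapsto\big(i\curl w+iF\times w,\ -i\curl u+iF\times u\big)
\]
on $L^2(\R^3;\C^6)$. Its principal symbol is $(u,w)\mapsto(-\xi\times w,\xi\times u)$, which has the double eigenvalues $0$ and $\pm|\xi|$. The eigenvectors for $\pm|\xi|$ are $(u,\pm\omega\times u)$ with $u\cdot\omega=0$. The matrix element of $h_1$ between two such vectors with the same sign is
\[
\pm i\Big(\overline{u'}\cdot\big(F\times(\omega\times u)\big)+(\omega\times\overline{u'})\cdot(F\times u)\Big)
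=\pm i\Big(-(F\cdot\omega)\,\overline{u'}\cdot u+(F\cdot\omega)\,\overline{u'}\cdot u\Big)=0.
\]
So (H2) holds with $\kappa=0$ for both $\CM$ and $-\CM$, and Theorem~\ref{t:main} applies. \qed

\subsection{Opening Infinitely Many Gaps}

\begin{proof}[Proof of Theorem~\ref{t:example}]
First let $d=2$. Choose real functions $\chi_1,\chi_2\in C_c^\infty(\R)$, each supported in an interval of length less than $1$, with $\sum_{l\in\Z}(\chi_1^2+\chi_2^2)(t-l)=1$. Put
\[
s_j(x)=\sum_{l\in\Z}\chi_j(x_1-l)e^{2\pi ilx_2},\qquad
U=\begin{bmatrix}s_1&s_2\\-\overline{s_2}&\overline{s_1}\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Then $U$ is smooth and unitary, and
\[
U(x_1,x_2+1)=U(x),\qquad U(x_1+1,x_2)=e^{2\pi ix_2\sigma_3}U(x).
\]
Let $\Pi_1=D_1$ and $\Pi_2=D_2-2\pi x_1\sigma_3$. The matrix functions $(\Pi_lU)$ satisfy the same two relations as $U$. Hence $U^*\Pi_lU=D_l-a_l$, where $a_l=-U^*(\Pi_lU)$ is smooth, Hermitian, and $\Z^2$-periodic.

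Thus $\sum_l(D_l-a_l)^2$ is unitarily equivalent to $\Pi_1^2+\Pi_2^2$. This is the direct sum of the Landau Hamiltonians with fields $\pm2\pi$, and its spectrum is $\{2\pi(2l+1):l\ge0\}$. For larger even $d$, take the tensor sum of $d/2$ copies.
\end{proof}

\end{document}
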